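# Commutants on a finite set: the Burris–Willard conjecture is false, and the bound $k^k$ is essentially sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burris and Willard conjectured in 1987 that on a set of $k\ge3$ elements, every centralizer clone is the double centralizer of its $k$-ary operations. We disprove this for every $k\ge5$ and show that the arity actually required is $k^{k-\Theta(1)}$. In contrast, a two-sided form of the conjecture holds up to a constant factor: two operations commute as soon as each commutes with the $7k$-ary minors of the other. We deduce that the number of centralizer clones is doubly exponential in $k^{1+o(1)}$.

## 1. Introduction

Let $A$ be a set with $k\ge 2$ elements. For operations $f:A^m\to A$ and $g:A^n\to A$ with $m,n\ge1$, and an $n\times m$ matrix $M$ over $A$, put
$$L(M)=f\big(g(\mathrm{col}_1),\dots,g(\mathrm{col}_m)\big),\qquad R(M)=g\big(f(\mathrm{row}_1),\dots,f(\mathrm{row}_n)\big).$$
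Call $M$ *good* if $L(M)=R(M)$, and *bad* otherwise. The operations *commute* if every matrix is good.

For a set $F$ of operations, $F^*$ is the set of operations commuting with all members of $F$, and $F^{(n)}$ is the set of $n$-ary members of $F$. The sets with $F=F^{**}$ are the *centralizer clones*, also called primitive positive clones. They are exactly the clones $\bigcup_n\mathrm{Hom}(\mathbf A^n,\mathbf A)$ for algebras $\mathbf A$ on $A$.

In Lucyshyn-Wright's theory of commutants [6, §10], specialized to ordinary Lawvere theories, centralizer clones are the *saturated algebras* on $A$ up to isomorphism. The pairs $(F,F^*)$ are the *commutant bifold algebras*, with *faces* $F$ and $F^*$. Nullary operations make no difference, since a commutant contains one exactly when it contains the corresponding constant unary operation.

We ask how many of these objects there are, and which arities are needed to determine them. Let $N(k)$ be the number of centralizer clones on $A$. Following [1], let $\operatorname{cdeg}(k)$ be the least $n$ such that $F=(F^{(n)})^{**}$, equivalently $F^*=(F^{(n)})^*$, for every centralizer clone $F$ on $A$.

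### Previous results

Kuznetsov [5] found $N(2)=25$. Danil'čenko's classification gives $N(3)=2986$ and $\operatorname{cdeg}(3)=3$, and an example of hers gives $\operatorname{cdeg}(k)\ge k$; see [4] and the account in [1].

Burris and Willard [3] proved that $N(k)$ is finite and that $\operatorname{cdeg}(k)\le 4+k^{k^4-k^3+k^2}$. They stated without proof that $\operatorname{cdeg}(k)\le k^k$, and they proposed the following.

> **Burris–Willard conjecture.** $\operatorname{cdeg}(k)\le k$ for all $k\ge3$.

Snow [7] proved bounds close to $k$ for certain classes of algebras. He also constructed clones that need arity $(k-1)^2$ to generate their double centralizers. Behrisch [1] showed that these are not centralizer clones, so they do not contradict the conjecture.

To my knowledge, no lower bound above $k$ was known for any $k\ge3$. Little was known about $N(k)$ for $k\geq 4$; see [2]. Counting sets of operations of bounded arity gives $N(k)\le 2^{k^{k^{k^k}}}$ from the bound $k^k$. The conjecture would have given $N(k)\le 2^{k^{k^k}}$.

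### New results

**Theorem A.**

1. For every $k\ge5$, we have $2k-4\le\operatorname{cdeg}(k)\le k^{k-1}$. In particular, the Burris–Willard conjecture fails for every $k\ge5$.
2. There is an absolute constant $c$ such that $\operatorname{cdeg}(k)\ge (k-c)^{k-c}$ for all $k\ge c+8$. One may take $c=2^{22}$.

Since $(k-c)^{k-c}\ge \exp(-c)\,k^{k-c}$, the bound $k^k$ is optimal up to a factor polynomial in $k$.

A *$d$-ary minor* of $f:A^m\to A$ is an operation $(x_1,\dots,x_d)\mapsto f(x_{\sigma(1)},\dots,x_{\sigma(m)})$, where $\sigma:\{1,\dots,m\}\to\{1,\dots,d\}$ is any map.

**Theorem B.** Two operations on a $k$-element set commute if and only if each commutes with all $7k$-ary minors of the other. Consequently, a centralizer clone $F$ is determined by the pair $\big(F^{(7k)},(F^*)^{(7k)}\big)$. For $k\ge3$, the first assertion is false with $k-2$ in place of $7k$.

Thus a commutant bifold algebra is determined by its two faces in linear arity, although generating it from one face can require arity $k^{k-O(1)}$.

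**Theorem C.** For $k\ge4$, let $b_k=\binom{k-2}{\lfloor (k-2)/2\rfloor}$. Then
$$2^{b_k}\le N(k)\le 2^{k^{29k}}.$$
In particular, $\log_2\log_2N(k)=k^{1+o(1)}$. The maximum length of a chain of centralizer clones lies between $b_k$ and $k^{29k}$.

The proofs are self-contained.

## 2. Conventions and the upper bound

Operations act on tuples coordinatewise, and $\bar a$ denotes a constant tuple. We use three immediate facts.

* Centralizer clones are closed under taking minors.
* $g$ commutes with all $d$-ary minors of $f$ if and only if every matrix with at most $d$ distinct columns is good. The symmetric statement holds for rows.
* Replacing a column by one with the same $g$-value preserves $L$. Replacing a row by one with the same $f$-value preserves $R$.

The next proposition slightly sharpens the bound announced in [3]. The idea of controlling the kernel of $f$ by four-ary relations goes back to that paper.

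**Proposition 1.** $\operatorname{cdeg}(k)\le k^{k-1}$ for $k\ge5$.

*Proof.* Suppose that every matrix with at most $k^{k-1}$ distinct columns is good for $f$ and $g$. It suffices to show that $f$ and $g$ commute.

Let $M'$ arise from $M$ by replacing a row $x$ by a row $x'$ with $f(x)=f(x')$. We claim that $L(M)=L(M')$.

Let $y_j$ and $y'_j$ be the $g$-values of the $j$th columns of $M$ and $M'$. Classify the column indices $j$ by the quadruple $(x_j,x'_j,y_j,y'_j)$. In both matrices, replace every column by the first column of its class. This changes none of $x,x',y,y'$, so it preserves both values of $L$. The new matrices have at most $k^4\le k^{k-1}$ distinct columns, so they are good. They differ only in the rows $x$ and $x'$, so they have the same value of $R$. The claim follows.

Choose one tuple in each nonempty fibre of $f$, with at least one chosen tuple constant. In any matrix, we may replace each row by the chosen tuple in its fibre without changing $L$ or $R$. The result has at most $k^{k-1}$ distinct columns, so it is good. ∎

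## 3. Counterexamples for every $k\ge5$

Fix distinct elements $0,1\in A$. Call an operation *null* if it never takes the value $1$ and it vanishes on all tuples over $\{0,1\}$. The next lemma uses $\{0,1\}$-valued operations of the kind appearing in [7] and [1].

**Lemma 2.** Let $f$ be null.

1. Every $h\in\{f\}^{**}$ is a projection or is null.
2. Let $\emptyset\ne Y\subseteq\operatorname{im}f$. If every null $h\in\{f\}^{**}$ with $Y\subseteq\operatorname{im}h$ has arity at least $K$, then $\operatorname{cdeg}(k)\ge K$.

*Proof.* (1) Suppose that $\varphi:A^r\to\{0,1\}$ vanishes on $(A\setminus\{1\})^r$. Then $\varphi$ commutes with $f$, because both sides of the commutation identity are $0$. Hence every such $\varphi$ commutes with $h$. Taking $\varphi=0$ gives $h(\bar0)=0$.

If $1\notin\operatorname{im}h$, let $\varphi$ be the unary indicator function of $1$. For every tuple $z$ over $\{0,1\}$ we get $h(z)=h(\varphi(z))=\varphi(h(z))=0$. So $h$ is null.

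If $1\in\operatorname{im}h$, take a matrix whose rows list the whole domain of $h$, and let $v$ be the vector of their $h$-values. Since $v$ contains $1$, we may take $\varphi$ to be the indicator function of $v$. Then
$$h(\varphi(\mathrm{col}_1),\varphi(\mathrm{col}_2),\dots)=\varphi(v)=1.$$
Because $h(\bar0)=0$, some column equals $v$. So $h$ is a projection.

(2) Let $g$ be the indicator function of one tuple listing $Y$. For a null $h$, applying $g$ first and then $h$ always gives $0$. Applying them in the other order can give $1$ if and only if $Y\subseteq\operatorname{im}h$. Thus $g$ commutes with every member of $\{f\}^{**}$ of arity less than $K$, but not with $f$. ∎

**Proof of Theorem A(1).** The upper bound is Proposition 1. For the lower bound, choose distinct $0,1,e,p,q\in A$. Let $C=A\setminus\{0,q\}$, and let $\iota\in A^{k-2}$ list $C$. For $x,y\in A^{k-2}$, define
$$f(x,y)=\begin{cases}e&\text{if }x=\bar e,\\ p&\text{if }x=\iota,\\ q&\text{if }x=\bar q\text{ and }y=\iota,\\0&\text{otherwise.}\end{cases}$$
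This operation is null. Define binary operations $\lambda_a$ (for $a\in C$), $\varphi$ and $\psi$ as follows, with value $0$ in all unlisted cases:
$$\begin{aligned}
\lambda_a(u,v)&=v&&\text{if }v\ne a\text{ and }(u=1\text{ or }v=e),\\
\varphi(u,v)&=v&&\text{if }u=e\text{ and }v\in C,\\
\psi(u,v)&=v&&\text{if }u=e\text{ or }v\in C.
\end{aligned}$$

Each commutes with $f$. To check this, take $w,z\in A^{2k-4}$.

* The tuple $\lambda_a(w,z)$ omits $a$, so its $f$-value is neither $p$ nor $q$. That value is $e$ exactly when $a\ne e$ and $f(z)=e$. This agrees with $\lambda_a(f(w),f(z))$, because $f(w)\ne1$.
* The tuple $\varphi(w,z)$ omits $q$, so its $f$-value is not $q$. That value is $v\in\{e,p\}$ exactly when $f(w)=e$ and $f(z)=v$. This agrees with $\varphi(f(w),f(z))$.
* The $f$-value of $\psi(w,z)$ is $v\in\{e,p\}$ exactly when $f(z)=v$. It is $q$ exactly when $f(w)=e$ and $f(z)=q$. This agrees with $\psi(f(w),f(z))$.

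Now let $h\in\{f\}^{**}$ be null. Every tuple $z$ with $h(z)\in\{p,q\}$ contains every element of $C$. Indeed, if $z$ omitted $a\in C$, then
$$h(z)=h(\lambda_a(\bar1,z))=\lambda_a(0,h(z))=0.$$

Suppose that $h(z)=p$ and $h(z')=q$. Let $S=\{j:z'_j=q\}$, and let $w$ equal $e$ on $S$ and $0$ elsewhere. Since $\psi(w,z')=z'$, we have $\psi(h(w),q)=q$, and so $h(w)=e$. Therefore
$$h(\varphi(w,z))=\varphi(e,p)=p.$$
The tuple $\varphi(w,z)$ thus contains every element of $C$. It vanishes outside $S$, so $|S|\ge k-2$.

The tuple $z'$ also contains every element of $C$, necessarily outside $S$. Hence $h$ has arity at least $2k-4$. Apply Lemma 2 with $Y=\{p,q\}$. ∎

## 4. The lower bound $k^{k-O(1)}$

We first show that a fixed collection of local rules can be imposed on a double centralizer using a bounded number of extra elements. We then give rules forcing $n$ functions into an $n$-element set to realize all $n^n$ combinations of values.

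### 4.1. Imposing local rules

Fix a finite nonempty set $X$ and an integer $r$. A *structure* on a finite set $D$ is a list $\Pi=(\Pi_1,\dots,\Pi_r)$ of subsets of $X^D$. A *test* on $z\in X^D$ is a statement of one of two kinds:

* a *range test* "$\operatorname{im}z\subseteq V$", for a fixed $V\subseteq X$;
* a *membership test* "$u\circ z\in\Pi_l$", for a fixed map $u:X\to X$ and a fixed index $l$.

Fix a finite set of tests that includes the *trivial test* "$\operatorname{im}z\subseteq X$". The *pattern* of $z$ in a structure is the set of these tests that $z$ passes.

**Lemma 3.** Let $\Pi$ be a structure on a finite nonempty set $\Omega$, and let $\mathcal P$ be the set of patterns occurring in it. Let $a_i\in X^\Omega$ ($i\in X$) be distinct. Suppose that $|D|\ge K$ whenever a finite set $D$ carries a structure in which

1. every occurring pattern belongs to $\mathcal P$, and
2. there are distinct $b_i\in X^D$ ($i\in X$) such that $b_i$ has the same pattern as $a_i$.

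Then $\operatorname{cdeg}(k)\ge K$ for all $k\ge|X|+|\mathcal P|+r+7$.

*Proof.* Take a $k$-element set $A$ containing the disjoint union
$$X\sqcup\mathcal P\sqcup\{0,1,e,\alpha,\beta,\omega,\tau,\mu_1,\dots,\mu_r\}.$$
For $i\in X$, let $\pi(i)$ be the pattern of $a_i$. For $y\in\mathcal P$, let $\pi(y)=y$. Define $f:A\times A^\Omega\to A$ by
$$\begin{aligned}
f(e;\bar e)&=e,\\
f(\alpha;\bar\beta)&=\omega,\\
f(\alpha;a_i)&=i&&(i\in X),\\
f(\alpha;z)&=\text{the pattern of }z&&(z\in X^\Omega\setminus\{a_i:i\in X\}),\\
f(\mu_l;z)&=\tau&&(1\le l\le r,\ z\in\Pi_l),
\end{aligned}$$
and $f=0$ elsewhere. Call the tuples listed here the *support* of $f$. The operation $f$ is null.

**Operations commuting with $f$.** Put $\varepsilon(x,y)=y$ if $x=e$, and $\varepsilon(x,y)=0$ otherwise. For tuples $x,y$, both $f(\varepsilon(x,y))$ and $\varepsilon(f(x),f(y))$ equal $f(y)$ if $x$ is constantly $e$. Otherwise both are $0$, since no support tuple contains $0$. So $\varepsilon$ commutes with $f$.

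Put $\lambda(1,\omega)=0$, and $\lambda(x,y)=y$ in all other cases. No support tuple contains $0$ or $\omega$, and $f$ never takes the value $1$. Hence $f(\lambda(x,y))=f(y)=\lambda(f(x),f(y))$ for all tuples $x,y$.

For each test $t$, define a binary operation $\gamma_t$ by the following table, with value $0$ in all unlisted cases.

| Argument | $t$ is "$\operatorname{im}z\subseteq V$" | $t$ is "$u\circ z\in\Pi_l$" |
|---|---|---|
| $(\alpha,\alpha)$ | $\alpha$ | $\mu_l$ |
| $(\beta,x)$ with $x\in X$ | $\beta$ if $x\in V$ | $u(x)$ |
| $(\omega,y)$ with $y\in X\cup\mathcal P$ and $t\in\pi(y)$ | $\omega$ | $\tau$ |

We check that $f(\gamma_t(x,y))=\gamma_t(f(x),f(y))$ for all tuples $x,y$. Suppose first that
$$x=(\alpha;\bar\beta)\quad\text{and}\quad y=(\alpha;z)\text{ with }z\in X^\Omega.\tag{1}$$
If $z$ fails $t$, both sides are $0$. If $z$ passes $t$, both sides are $\omega$ for a range test and $\tau$ for a membership test.

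It remains to see that either side can be nonzero only in case (1). Since $\alpha,\beta\notin\operatorname{im}f$, a nonzero right side requires $f(x)=\omega$ and $f(y)\in X\cup\mathcal P$, which is (1). A nonzero left side requires $\gamma_t(x,y)$ to be a support tuple. Given the possible values of $\gamma_t$, this tuple must be $(\alpha;\bar\beta)$ for a range test, or $(\mu_l;z')$ with $z'\in X^\Omega$ for a membership test. By the table, either forces (1).

Now let $h\in\{f\}^{**}$ be null, with $Y=X\cup\{e,\omega\}\subseteq\operatorname{im}h$. It commutes with $\varepsilon$, $\lambda$ and every $\gamma_t$. By Lemma 2, it suffices to show that its arity is at least $K$.

**Step 1: we may assume that $h$ vanishes on every tuple containing $0$.** Choose $w$ with $h(w)=e$ such that $E=\{j:w_j=e\}$ is minimal. Since $h(z)=h(\varepsilon(w,z))$, the operation $h$ depends only on the coordinates in $E$. In particular, $E\neq\emptyset$.

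Suppose that $z_j=0$ for some $j\in E$. Obtain $w'$ from $w$ by changing its $j$th entry to $0$. Then $h(w')\ne e$ by minimality, and $\varepsilon(w',z)=\varepsilon(w,z)$. Hence
$$h(z)=h(\varepsilon(w',z))=\varepsilon(h(w'),h(z))=0.$$
Delete the variables outside $E$. This replaces $h$ by a null minor with the same image and the required property.

**Step 2: finding $D$ and the $b_i$.** Choose $W$ with $h(W)=\omega$. Then $h(\lambda(\bar1,W))=\lambda(0,\omega)\ne0$. By Step 1, $W$ has no entry $\omega$.

For each $i\in X$, choose a tuple $y_i$ with $h(y_i)=i$. For the trivial test $t$,
$$h(\gamma_t(W,y_i))=\gamma_t(\omega,i)\ne0.$$
So at every coordinate, the pair of entries of $W$ and $y_i$ is either $(\alpha,\alpha)$ or an element of $\{\beta\}\times X$.

Let $D$ be the set of coordinates at which $W$ equals $\beta$. Write $[a;z]$ for the tuple equal to $z$ on $D$ and constantly $a$ outside $D$. Then $W=[\alpha;\bar\beta]$ and $y_i=[\alpha;b_i]$ with $b_i\in X^D$. The $b_i$ are distinct, because the values $h(y_i)$ are distinct.

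**Step 3: the structure on $D$.** Put $\Pi'_l=\{z\in X^D:h([\mu_l;z])=\tau\}$. Let $z\in X^D$ and $y=h([\alpha;z])$. For every test $t$,
$$\gamma_t(\omega,y)=h\big(\gamma_t(W,[\alpha;z])\big).$$
For a range test, the right side is $h(W)=\omega$ if $z$ passes, and it is $0$ otherwise by Step 1. For a membership test, it is $h([\mu_l;u\circ z])$, which equals $\tau$ exactly when $z$ passes in $\Pi'$.

The trivial test therefore gives $y\in X\cup\mathcal P$, and the pattern of $z$ in $\Pi'$ is exactly $\pi(y)\in\mathcal P$. For $z=b_i$, this is the pattern of $a_i$. Thus conditions 1 and 2 hold, and $|D|\ge K$. ∎

### 4.2. Rules that force a product

Let $X=\{0,\dots,n-1\}$ with $n\ge8$, with arithmetic modulo $n$. We use structures on $D$ with five components:
$$\mathcal Q\subseteq X^D,\qquad \mathcal F,\mathcal B,\mathcal C\subseteq2^D,\qquad\mathcal S\subseteq2^D\times2^D.$$
To regard these as subsets of $X^D$, encode a set $S$ by its indicator function $1_S$, and a pair $(S,T)$ by $1_S+2\cdot1_T$.

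Say that two sets *cross* if they are distinct and intersect. For $z\in X^D$, write $Z_x=z^{-1}(x)$. Consider the following rules, for all $z\in X^D$ and $S,T,U\subseteq D$.

* **(R1)** If $z\in\mathcal Q$, then $z-1\in\mathcal Q$, $(Z_0,Z_1)\in\mathcal S$, $Z_0\in\mathcal B$ and $Z_0\in\mathcal C$.
* **(R2)** If $(S,T),(S,U)\in\mathcal S$, then $T=U$.
* **(R3)** If $S,U\in\mathcal F$, then $S\cap U\ne\emptyset$.
* **(R4)** If $(S,T)\in\mathcal S$, $U\in\mathcal B$ and $S$ crosses $U$, then $T$ crosses $U$.
* **(R5)** If $S,T\in\mathcal C$, then $S\cap T\in\mathcal C$.
* **(R6)** If $S,T,U\in\mathcal C$ intersect pairwise, then $S\cap T\cap U\ne\emptyset$.

**Lemma 4.** Suppose that a structure on $D$ satisfies (R1)–(R6). If there are distinct $b_i\in\mathcal Q$ ($i\in X$) with $b_i^{-1}(0)\in\mathcal F$, then $|D|\ge n^n$.

*Proof.* Put $K_{i,x}=b_i^{-1}(x)$. Repeated use of (R1) gives $K_{i,x}\in\mathcal B\cap\mathcal C$ and $(K_{i,x},K_{i,x+1})\in\mathcal S$ for all $i,x$.

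Let $i\ne j$. If $K_{i,0}=K_{j,0}$, then repeated use of (R2) gives $b_i=b_j$, which is false. So these sets are distinct, and by (R3) they cross. Applying (R4) repeatedly, first to one set and then to the other, shows that $K_{i,x}$ crosses $K_{j,y}$ for all $x,y$.

Every finite pairwise intersecting family of at least two members of $\mathcal C$ has a common point. This follows by induction: if there are more than two members, replace two of them by their intersection, using (R5) and (R6).

Hence, for every $\xi\in X^X$, the sets $K_{i,\xi(i)}$ ($i\in X$) have a common point. So the map $(b_i)_{i\in X}:D\to X^X$ is onto. ∎

**Proof of Theorem A(2).** Let $\Omega=X^X$. Let $a_i:\Omega\to X$ be the $i$th coordinate map, and put $H_{i,x}=a_i^{-1}(x)$. With $i,x$ ranging over $X$, define
$$\mathcal Q=\{a_i-x\},\quad\mathcal F=\{H_{i,0}\},\quad\mathcal B=\{H_{i,x}\},\quad\mathcal S=\{(H_{i,x},H_{i,x+1})\}.$$
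Let $\mathcal C$ consist of all intersections of members of $\mathcal B$.

Rules (R1), (R3) and (R5) are immediate. Rule (R2) holds because $H_{i,x}$ determines $(i,x)$. Rule (R4) holds because $H_{i,x}$ crosses $H_{j,y}$ exactly when $i\ne j$. Rule (R6) holds because a nonempty member of $\mathcal C$ is given by prescribing some coordinates, and pairwise consistent prescriptions are jointly consistent.

We now express the rules by tests. For $z\in X^D$, let $S,T,U$ be the sets of points $d$ at which the three lowest binary digits of $z(d)$, respectively, equal $1$. Since $n\ge8$, every triple of subsets of $D$ arises this way. Take the trivial test, the fifteen membership tests
$$\begin{gathered}
z\in\mathcal Q,\quad z-1\in\mathcal Q,\quad(Z_0,Z_1)\in\mathcal S,\quad Z_0\in\mathcal F,\quad Z_0\in\mathcal B,\quad Z_0\in\mathcal C,\\
(S,T)\in\mathcal S,\quad(S,U)\in\mathcal S,\quad S\in\mathcal F,\quad U\in\mathcal F,\quad U\in\mathcal B,\\
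S\in\mathcal C,\quad T\in\mathcal C,\quad U\in\mathcal C,\quad S\cap T\in\mathcal C,
\end{gathered}$$
and the six range tests
$$S=U,\quad T=U,\quad S\cap T=\emptyset,\quad S\cap U=\emptyset,\quad T\cap U=\emptyset,\quad S\cap T\cap U=\emptyset.$$
The set $\mathcal P$ of patterns occurring on $\Omega$ has at most $2^{21}$ elements, whatever the value of $n$.

Each rule says that a certain Boolean combination of tests holds for every $z$. So any structure whose patterns all lie in $\mathcal P$ satisfies (R1)–(R6). A tuple $b_i$ with the pattern of $a_i$ satisfies $b_i\in\mathcal Q$ and $b_i^{-1}(0)\in\mathcal F$.

By Lemma 4, Lemma 3 applies with $r=5$ and $K=n^n$. Therefore $\operatorname{cdeg}(k)\ge n^n$ whenever $k\ge n+2^{21}+12$. Take $n=k-2^{22}$. ∎

## 5. The two-sided theorem

**Proof of Theorem B.** Commuting operations commute with each other's minors. For the converse, suppose that $f$ and $g$ do not commute, although every matrix with at most $7k$ distinct rows or at most $7k$ distinct columns is good.

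This hypothesis passes to minors. So we may replace $f,g$ by a non-commuting pair of minors whose arities $m,n$ have the least possible sum. Then $m,n>7k$, and
$$\text{every matrix with two equal rows or two equal columns is good.}\tag{2}$$
Identify $A$ with $\{1,\dots,k\}$, and fix a bad matrix $M$ with the least possible sum of entries.

Call two columns of $M$ *equivalent* if they have the same $g$-value, and two rows *equivalent* if they have the same $f$-value. Each relation has at most $k$ classes. An entry $(i,j)$ is

* *$g$-high* if $M_{ij'}<M_{ij}$ for some column $j'$ equivalent to column $j$;
* *$f$-high* if $M_{i'j}<M_{ij}$ for some row $i'$ equivalent to row $i$.

An *edit* overwrites prescribed positions of a matrix with prescribed values. Edits at disjoint sets of positions commute.

**Claim 1.** *There are no edits $P,Q$ at disjoint sets of positions such that $PM$, $QM$ and $PQM$ are good, $P$ preserves $L$ when applied to $M$ or $QM$, and $Q$ preserves $R$ when applied to $M$ or $PM$.*

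Otherwise $M$ would be good, since
$$L(M)=L(PM)=R(PM)=R(PQM)=L(PQM)=L(QM)=R(QM)=R(M).$$

**Claim 2.** *Let $i$ be a row, and let $J$ be a set of $k$ columns whose entries in row $i$ are $g$-high. Let $j',j''\notin J$ be distinct equivalent columns. Then there is an edit $P$, confined to $\{i\}\times J$, that strictly lowers the sum of the entries of $M$ and has the following property: $L(PN)=L(N)$ for every matrix $N$ that agrees with $M$ in row $i$ and in the columns $J\cup\{j',j''\}$.*

To prove this, write $J=\{j_1,\dots,j_k\}$. For each $j\in J$, choose a column $s_j$ of $M$ that is equivalent to column $j$ and satisfies $s_j(i)<M_{ij}$.

For $0\le p\le k$, form $N^p$ from $N$ by replacing column $j'$ with column $j''$, and columns $j_1,\dots,j_p$ with $s_{j_1},\dots,s_{j_p}$. The $i$th row $x^p$ of $N^p$ does not depend on $N$. By the pigeonhole principle, $f(x^p)=f(x^q)$ for some $p<q$.

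Let $P$ write $s_j(i)$ in position $(i,j)$ for $j=j_{p+1},\dots,j_q$. Then $PN^p$ is $N^p$ with its row $x^p$ replaced by $x^q$, so $R(PN^p)=R(N^p)$. Both matrices have equal columns $j'$ and $j''$, so (2) gives $L(PN^p)=L(N^p)$.

Corresponding columns of $N$ and $N^p$ have the same $g$-values, and so do corresponding columns of $PN$ and $PN^p$. Hence $L(PN)=L(N)$, proving Claim 2.

The transposed claim, for $f$-high entries and $R$, follows by symmetry.

**Claim 3.** *Either every row has at most $k$ $g$-high entries, or every column has at most $k$ $f$-high entries.*

Suppose that row $i$ has more than $k$ $g$-high entries and column $j$ has more than $k$ $f$-high entries. Apply Claim 2 to row $i$, choosing $J,j',j''$ to avoid column $j$. This is possible because $m\ge2k+2$. Call the resulting edit $P$. Apply the transposed claim to column $j$, avoiding row $i$, to obtain $Q$.

The two edits act at disjoint positions, and neither changes a row or column that the other requires to be unchanged. The matrices $PM$, $QM$ and $PQM$ have smaller sums than $M$, so they are good. This contradicts Claim 1 and proves Claim 3.

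By symmetry, we may now assume that every column has at most $k$ $f$-high entries. Split each equivalence class of rows into disjoint triples, with at most two rows left over. This gives $t\ge(n-2k)/3>5k/3$ triples.

In any given column, at least $t-k$ of the triples contain no $f$-high entry, and each such triple has three equal entries there. By averaging, some triple of equivalent rows $i_1,i_2,i_3$ agrees on a set $U$ of columns with
$$|U|\ge m(1-k/t)>14k/5>2k+1.$$

Let $Q$ make row $i_1$ of $M$ equal to row $i_2$, editing only the positions where they differ. It changes no column in $U$. On any matrix agreeing with $M$ in rows $i_1$ and $i_2$, it preserves $R$ and produces a good matrix, by (2). There are two cases.

*Case 1: two distinct equivalent columns $j,j'\in U$ have the same entry in row $i_3$.* They then also agree in rows $i_1$ and $i_2$. Let $P$ make column $j$ equal to column $j'$, editing only the positions where they differ. It leaves rows $i_1$ and $i_2$ unchanged. It preserves $L$ on $M$ and on $QM$, and $PM$ is good by (2). This contradicts Claim 1.

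*Case 2: distinct equivalent columns in $U$ always have different entries in row $i_3$.* Then all but at most $k$ of the entries of row $i_3$ in $U$ are $g$-high. Since $|U|\ge2k+2$, we can choose two equivalent columns $j',j''\in U$, and then $k$ further columns of $U$ whose entries in row $i_3$ are $g$-high. Claim 2 gives an edit $P$ of row $i_3$ that preserves $L$ on $M$ and on $QM$. The matrix $PM$ is good because it has a smaller sum. This again contradicts Claim 1.

This proves the first assertion of Theorem B.

For the second, let $F$ be a centralizer clone and $d=7k$. Suppose that all $d$-ary minors of $f$ lie in $F^{(d)}$ and that $f$ commutes with all members of $(F^*)^{(d)}$. By the first assertion, $f$ commutes with every member of $F^*$, so $f\in F$. Conversely, every $f\in F$ has these two properties. Hence the pair $(F^{(d)},(F^*)^{(d)})$ determines $F$.

For the last assertion, let $A=\{0,\dots,k-1\}$ with $k\ge3$. Let $f$ be the indicator function of $(1,\dots,k-1)$. Let $g$ send the $j$th column of the matrix $2I_{k-1}$ to $j$, and every other tuple to $0$. Then $R$ is identically $0$, and $L$ is nonzero only at $2I_{k-1}$. This matrix has $k-1$ distinct rows and $k-1$ distinct columns. ∎

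## 6. Counting centralizer clones

Theorem B alone gives a triply exponential bound. A rank argument, of the kind familiar from communication complexity, removes one more exponential.

**Proof of Theorem C.** Put $d=7k$ and identify $A$ with a set of integers. Choose real numbers $w_M$, indexed by the $d\times k$ matrices over $A$, that are linearly independent over $\mathbb Q$. A $k$-ary $f$ commutes with a $d$-ary $g$ if and only if $\sum_Mw_M(L(M)-R(M))=0$. This sum equals
$$\sum_{x\in A^k}f(x)\Bigg(\sum_{M:\ g(\text{columns})=x}w_M\Bigg)-\sum_{y\in A^d}\Bigg(\sum_{M:\ f(\text{rows})=y}w_M\Bigg)g(y).$$
It is therefore an inner product $\langle v(f),v'(g)\rangle$ in dimension $k^k+k^d\le2k^d$, where $v(f)$ depends only on $f$ and $v'(g)$ only on $g$.

Associate two invariants with each centralizer clone $F$.

* $V(F)$ is the real span of $\{v(f):f\in F^{(k)}\}$.
* $\Gamma(F)\subseteq(A^d)^4$ consists of the quadruples $(x,x',y,y')$ obtained as follows. Take $f\in F$, say of arity $m$, and two $d\times m$ matrices that agree outside one column. Let $x,x'$ be their two versions of that column, and let $y,y'$ be the vectors of $f$-values of their rows.

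We claim that a $d$-ary operation $g$ belongs to $F^*$ if and only if

1. $v'(g)\perp V(F)$, and
2. $g(x)=g(x')$ implies $g(y)=g(y')$ for all $(x,x',y,y')\in\Gamma(F)$.

Both conditions follow directly from commutation. Conversely, fix $f\in F$. Condition 2 says that replacing a column by one with the same $g$-value preserves $R$ as well as $L$. Such replacements reduce any matrix to one with at most $k$ distinct columns, and that matrix is good by condition 1. This proves the claim.

Apply the claim to both $F$ and $F^*$. By Theorem B, $F$ is determined by
$$\big(V(F),\ \Gamma(F),\ V(F^*),\ \Gamma(F^*)\big).$$
Each $\Gamma$ has at most $2^{k^{28k}}$ possible values. Each $V$ is spanned by at most $2k^d$ of the vectors $v(f)$, and there are $k^{k^k}$ operations of arity $k$. So each $V$ has at most $(k^{k^k})^{2k^d}\le2^{k^{28k}}$ possible values. Therefore
$$N(k)\le2^{4k^{28k}}\le2^{k^{29k}}.$$

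Along a strictly increasing chain of centralizer clones, the first two invariants can only grow and the last two can only shrink. At least one changes at each step. So the length of the chain is at most $2(2k^{7k}+k^{28k})\le k^{29k}$.

For the lower bounds, let $S$ range over the $b_k$ subsets of $A\setminus\{0,1\}$ of size $\lfloor(k-2)/2\rfloor$, where $0,1$ are two distinct elements of $A$. Let $u_S$ be the unary operation that fixes $S$ pointwise and sends everything else to $0$. Let $g_S$ be the indicator function of one tuple listing $S$.

We always have $u_S(g_T(x))=0$, whereas $g_T(u_S(x))$ can equal $1$ exactly when $T=S$. Thus $u_S$ commutes with $g_T$ if and only if $S\ne T$. Distinct sets of operations $u_S$ therefore have distinct centralizers. This gives $2^{b_k}$ centralizer clones and a chain of length $b_k$. ∎

## 7. Remaining questions

Given Danil'čenko's result for $k=3$, the only undecided case of the Burris–Willard conjecture is $k=4$. Theorem C places $\log_2\log_2N(k)$ between $k-O(\log k)$ and $29k\log_2k$, and I do not know whether it is $O(k)$. The constants $2^{22}$, $7$ and $29$ have not been optimized.

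## References

1. M. Behrisch, *A note on the Burris–Willard conjecture*, arXiv:2011.09027.
2. M. Behrisch, *All centralising monoids with majority witnesses on a four-element set*, arXiv:2011.00338.
3. S. Burris and R. Willard, *Finitely many primitive positive clones*, Proc. Amer. Math. Soc. 101 (1987), 427–430.
4. A. F. Danil'čenko, *Parametric expressibility of functions of three-valued logic*, Algebra and Logic 16 (1977), 266–280.
5. A. V. Kuznetsov, *On detecting non-deducibility and non-expressibility* (Russian), in *Logical Deduction*, Nauka, Moscow, 1979, 5–33.
6. R. B. B. Lucyshyn-Wright, *Bifold algebras and commutants for enriched algebraic theories*, arXiv preprint, August 2021.
7. J. W. Snow, *Generating primitive positive clones*, Algebra Universalis 44 (2000), 169–185.
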